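# A short proof of null controllability for damped semilinear and quasilinear wave equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cui, Lu and Zhou proved internal null controllability for wave equations with a nonlinear damping $f(y_t)$, and for quasilinear wave equations with small data. We give short proofs of both theorems under weaker hypotheses. Each proof rests on one inequality in the energy space. Applied to differences of solutions, it gives a contraction. Applied to time differences or time derivatives, it gives the regularity of the control.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded smooth domain with outer normal $\nu$, let $\omega\subset\Omega$ be open, and let $Q=(0,T)\times\Omega$. All wave equations carry the homogeneous Dirichlet condition. Capital letters denote states: $Y=(y,y_t)$, $V=(v,v_t)$, and so on. Put
$$\mathcal H^k=\{p\in H^k(\Omega):\ \Delta^ip|_{\partial\Omega}=0\text{ for }0\le 2i<k\},\qquad E_k=\mathcal H^{k+1}\times\mathcal H^k .$$
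The energy space $E=E_0=H^1_0\times L^2$ has the norm $|(p,q)|^2=\int_\Omega(|\nabla p|^2+q^2)$ and inner product $\langle\cdot,\cdot\rangle$. The norm of $L^2(Q)$ is written $\|\cdot\|_Q$.

The paper of Cui, Lu and Zhou [2] has two principal results, Theorem 1.1 (semilinear) and Theorem 1.2 (quasilinear). We prove both, using no lemma from [2]. We do not consider its application to fully nonlinear equations.

### 1.1. The semilinear theorem

Let $\chi$ be measurable with $1_\omega\le\chi\le1$, and consider
$$y_{tt}-\Delta y+f(y_t)=\chi u,\qquad f(0)=0,\qquad 0<\tilde L\le\frac{f(a)-f(a')}{a-a'}\le L\quad(a\neq a').\tag{1}$$

As in [2], the linear input is the theorem of Bardos, Lebeau and Rauch [1]. If $(T,\omega)$ satisfies the geometric control condition and $\gamma\in\mathbb R$, then solutions of $\phi_{tt}-\Delta\phi+\gamma\phi=0$ with data in $L^2\times H^{-1}$ satisfy
$$\|\phi(T)\|_{L^2}^2+\|\phi_t(T)\|_{H^{-1}}^2\le C\int_0^T\!\!\int_\omega\phi^2 .$$
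For a finite-energy solution of $v_{tt}-\Delta v-Lv_t=0$, apply this to $\phi=e^{-Lt/2}v_t$ with $\gamma=-L^2/4$. Since $\Delta v=v_{tt}-Lv_t$, we get a constant $D=D(\Omega,\omega,T,L)$ such that
$$\tfrac12|V(T)|^2\le D\int_0^T\!\!\int_\omega v_t^2 .\tag{2}$$
This is the normalization of $D$ used in [2, Section 3].

**Theorem A.** *Assume (2) and $(L/\tilde L-1)^2<L/D$. Let $k\in\{0,1\}$ and $Y_0,Y_T\in E_k$. Then there is $u\in C([0,T];\mathcal H^k)$ such that the solution of (1) with $Y(0)=Y_0$ satisfies $Y(T)=Y_T$, and*
$$\sup_t\|u(t)\|_{H^k}\le C\big(\|Y_0\|_{E_k}+\|Y_T\|_{E_k}\big).$$

Theorem 1.1 of [2] follows from the case $k=1$, $Y_T=0$. It assumes $\chi\in C^2$ and the stronger condition $(L/\tilde L-1)^2<L/(2D)$.

### 1.2. The quasilinear theorem

Write $\partial=(\partial_t,\nabla)$, let $b\in\mathbb R$, and consider
$$y_{tt}-\Delta y+by_t=G[y]y+u,\qquad G[z]=\sum_{|\alpha|\le2,\ \partial^\alpha\ne\partial_t^2}g_\alpha(t,x,z,\partial z)\,\partial^\alpha ,\tag{3}$$
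where the $g_\alpha$ are smooth and $g_\alpha(t,x,0,0)=0$. The equation in [2] is
$$y_{tt}+b_0y_t-\sum(a_{ij}y_{x_i})_{x_j}+\sum b_ky_{x_k}+\tilde by=\chi u .$$
There $a_{ij}-\delta_{ij}$, $b_0-1$, $b_k$ and $\tilde b$ are smooth functions of $(t,x,y,\partial y)$ that vanish when $(y,\partial y)=0$. Expanding the divergence gives the form (3) with $b=1$. Our controls vanish outside $\omega$, so $\chi u=u$.

Fix $x_0\in\mathbb R^n$ and put
$$R=\max_{\overline\Omega}|x-x_0|,\qquad \Gamma_+=\{x\in\partial\Omega:(x-x_0)\cdot\nu\ge0\}.$$
As usual, $Y_0\in H^s\times H^{s-1}$ is called *compatible* if the values $\partial_t^jy(0)$, $0\le j<s$, computed from (3) with $u=0$, lie in $H^1_0$.

**Theorem B.** *Let $s>n/2+2$ be an integer, let $T>2R$, and let $\omega\supset O\cap\Omega$ for some open set $O\supset\Gamma_+$. There are $\varepsilon_0,C>0$ with the following properties.*

*(a) For every compatible $Y_0$ with $\|Y_0\|_{H^s\times H^{s-1}}\le\varepsilon_0$ there is $u\in C([0,T];H_0^{s-1})$, vanishing outside $\omega$, such that (3) has a unique solution with $Y\in C([0,T];H^s\times H^{s-1})$ and $Y(0)=Y_0$. It satisfies $Y(T)=0$ and*
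$$\sup_t\big(\|Y(t)\|_{H^s\times H^{s-1}}+\|u(t)\|_{H^{s-1}}\big)\le C\|Y_0\|_{H^s\times H^{s-1}}.$$

*(b) Suppose that for every $t\in[0,T]$ and every function $y$,*
$$Y(t)\in\mathcal H^s\times\mathcal H^{s-1}\ \Longrightarrow\ (G[y]y)(t)\in\mathcal H^{s-2}.\tag{4}$$
*Then every $Y_0\in\mathcal H^s\times\mathcal H^{s-1}$ is compatible, and the solution in (a) satisfies $Y\in C([0,T];\mathcal H^s\times\mathcal H^{s-1})$.*

Theorem 1.2 of [2] assumes $s\ge\max\{n+2,4\}$, $T>1+100(n+2)\sqrt n\,R$, a set $\omega$ of the above kind, and a boundary condition on the coefficients, its Assumption 1.5. That assumption requires each term of the equation other than $y_{tt}$ and the control to lie in $\mathcal H^{s-2}$, and so gives (4). Since $H_0^{s-1}\subset\mathcal H^{s-1}$, that theorem follows from Theorem B.

**Remark (how Assumption 1.5 must be read).** As printed, the assumption evaluates the coefficients with $0$ in place of $y_t$. The proof in [2] uses it, through Corollary 2.7 there, for the actual coefficients. We read it in the same way, and this correction is necessary. The printed version admits $a_{ij}=(1+y_t)\delta_{ij}$, that is,
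$$y_{tt}+y_t-(1+y_t)\Delta y-\tfrac12\partial_t|\nabla y|^2=\chi u .$$
If $Y\in C([0,T];\mathcal H^s\times\mathcal H^{s-1})$ and $u\in L^\infty(0,T;\mathcal H^{s-1})$, integration in time gives $|\nabla y(T)|=|\nabla y(0)|$ on $\partial\Omega$. Null controllability in this class is then impossible whenever $\partial_\nu y(0)\not\equiv0$.

### 1.3. Previous work and what is new

The only proofs of the two theorems known to us are those of [2].

- The semilinear proof there uses Galerkin approximation, Brouwer's theorem, coupled estimates at two energy levels, and a passage to the limit.
- The quasilinear proof uses a double induction over iterates and derivatives. It also needs two Carleman estimates, one of them obtained from a time-discrete optimal control problem.

Local boundary controllability of multidimensional quasilinear waves is due to Zhou and Lei [15] and Yao [12]. Zhang's survey [14, Theorem 5.1] states, without proof there, an internal controllability theorem for $s>n/2+2$ under a weaker geometric hypothesis. We therefore claim no novelty for that range of $s$. Controllability in the energy space is also known to persist under sufficiently small Lipschitz perturbations; see for example [10].

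Our contribution is the proofs. They remove all the steps listed above by means of three observations.

1. For (1), the map from the adjoint datum to the final state is strongly monotone. Comparing a solution with its own time translate then gives the regularity of the control.
2. For (3), a single energy-level inequality gives linear controllability, the $H^s$ bound and the contraction. It comes from one multiplier identity and Holmgren's theorem.
3. A small perturbation of the spatial cutoff makes the control vanish to high order on $\partial\Omega$.

As by-products, the semilinear threshold is doubled and the quasilinear control time drops to $2R$. The energy-space case left open in [2, Remark 1.4] is also covered.

Several ideas are borrowed. Pairing a damped with an anti-damped equation is the form of Lions's duality method [8] used in [2]. The iteration for strongly monotone maps is Zarantonello's [13]. For linear problems, time cutoffs and time differences were used to obtain regular controls in [4, 5]. Truncated multipliers and compactness–uniqueness are classical [8, 9]. So is bounding in a high norm while contracting in a low one [3, 7]. Lemma 4 adapts Hestenes's reflection [6].

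## 2. Proof of Theorem A

We take $u=v_t$ and study the autonomous system
$$y_{tt}-\Delta y+f(y_t)=\chi v_t,\qquad v_{tt}-\Delta v-Lv_t=0.\tag{5}$$
Since $f$ is Lipschitz, any $Y(0),V(T)\in E$ determine a unique solution with $Y,V\in C([0,\infty);E)$. Put
$$\kappa=(L/\tilde L-1)\sqrt{D/L}<1,\qquad c=\frac{1-\kappa}{2D}.$$

**Lemma 1.** *The difference $(w,z)$ of two solutions of (5) satisfies $|W(T)|\le|W(0)|+T|Z(T)|$ and*
$$\langle W(T),Z(T)\rangle\ge c|Z(T)|^2-|W(0)|\,|Z(T)|.$$
*In particular,*
$$c|Z(T)|\le|W(0)|+|W(T)|.\tag{6}$$

*Proof.* We have $w_{tt}-\Delta w+aw_t=\chi z_t$ for a measurable function $a(t,x)\in[\tilde L,L]$. Regard $a$ as fixed. Solutions of the homogeneous equation have nonincreasing energy, so by linearity we may assume $W(0)=0$.

Let $J=\int_Q\chi z_t^2$. The identity $\frac d{dt}|Z|^2=2L\int_\Omega z_t^2$ and (2) give
$$|Z(t)|\le|Z(T)|\quad(t\le T),\qquad 2L\|z_t\|_Q^2\le|Z(T)|^2\le2DJ .$$
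The identity $\frac12\frac d{dt}|W|^2+\int_\Omega aw_t^2=\int_\Omega\chi z_tw_t$ gives
$$|W(T)|\le T|Z(T)|,\qquad \tilde L\|w_t\|_Q\le J^{1/2}.$$
Integrating $\frac d{dt}\langle W,Z\rangle$, we obtain
$$\langle W(T),Z(T)\rangle=J+\int_Q(L-a)w_tz_t\ge J-(L-\tilde L)\frac{J^{1/2}}{\tilde L}\Big(\frac{DJ}{L}\Big)^{1/2}=(1-\kappa)J\ge c|Z(T)|^2 .\qquad\square$$

**Existence.** Fix $Y(0)=Y_0$, and let $\Phi(\xi)$ be the value of $Y(T)$ when $V(T)=\xi$. By Lemma 1, $\Phi$ is $T$-Lipschitz on $E$ and
$$\langle\Phi(\xi)-\Phi(\xi'),\xi-\xi'\rangle\ge c|\xi-\xi'|^2 .$$
Expanding the square shows that $\xi\mapsto\xi-cT^{-2}(\Phi(\xi)-Y_T)$ is a contraction, with ratio $(1-c^2/T^2)^{1/2}$. Its fixed point satisfies $\Phi(\xi)=Y_T$. Comparison with the zero solution in (6) gives
$$\|u(t)\|_{L^2}\le|\xi|\le c^{-1}(|Y_0|+|Y_T|),\qquad 0\le t\le T .$$

**Regularity.** Let $Y_0,Y_T\in E_1$. Compare the solution just found with its time translate. By (6),
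$$c\,|V(T+\tau)-V(T)|\le|Y(\tau)-Y(0)|+|Y(T+\tau)-Y(T)|.$$
The space $E_1$ is the domain of the generator of the wave group, and $\chi v_t-f(y_t)$ is continuous with values in $L^2$. Duhamel's formula therefore shows that $Y$ has the right derivative $(y_t,\Delta y-f(y_t)+\chi v_t)$ in $E$ at $t=0$ and at $t=T$. Hence
$$\limsup_{\tau\downarrow0}\tau^{-1}|V(T+\tau)-V(T)|\le C\big(\|Y_0\|_{E_1}+\|Y_T\|_{E_1}\big).$$
For a $C_0$ group on a Hilbert space, a vector with bounded difference quotients lies in the domain of the generator. Thus $V\in C^1([0,T];E)$, and $v_t$ is itself a finite-energy solution of the second equation in (5). Consequently $u\in C([0,T];H^1_0)$ and
$$\|\nabla u(t)\|_{L^2}\le|V'(t)|\le|V'(T)|\le C\big(\|Y_0\|_{E_1}+\|Y_T\|_{E_1}\big).\qquad\blacksquare$$

## 3. The basic inequality for variable coefficients

We now assume the hypotheses of Theorem B. Fix the following.

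- Times $0<t_0<t_1<T_1<T$ with $t_1-t_0>2R$, and $I=(t_0,t_1)$.
- A cutoff $\eta\in C_c^\infty(0,T_1)$ with $\eta=1$ on $I$.
- Cutoffs $\psi,\zeta\in C_c^\infty(O)$ with $\psi=1$ near $\Gamma_+$ and $\zeta=1$ on $\operatorname{supp}\psi$.

All cutoffs take values in $[0,1]$. From now on $c$ and $C$ denote positive constants that may change from line to line.

### 3.1. Standard facts

Let $X^k$ be the space of functions with $\partial^\alpha z\in L^\infty(0,T;L^2)$ for all $|\alpha|\le k$. Let $X_c^k$ be the subspace on which these derivatives lie in $C([0,T];L^2)$. Then $X^{k+1}\subset X_c^k$ and $X^{s-2}\subset C(\overline Q)$. We use the Sobolev product rule
$$\|pq\|_{H^{\sigma-i-j}}\le C\|p\|_{H^{\sigma-i}}\|q\|_{H^{\sigma-j}}\qquad(\sigma>n/2,\ \ i,j\ge0,\ \ i+j\le\sigma).\tag{7}$$

Given $p_j\in H^{k-j}$ for $0\le j\le k$, there is $z\in X_c^k$ with
$$\partial_t^jz(0)=p_j,\qquad z=0\ \text{ for }t\ge T_1,\qquad\|z\|_{X^k}\le C\sum_j\|p_j\|_{H^{k-j}}.\tag{8}$$
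Indeed, extend the $p_j$ to $\mathbb R^n$ and take $z=\sum_j\frac{t^j}{j!}\theta(t\sqrt{1-\Delta})p_j$, where $\theta\in C_c^\infty(-T_1,T_1)$ equals $1$ near $0$.

Let $G=\sum g_\alpha(t,x)\partial^\alpha$ be a linear operator with the same multi-indices as in (3), and put
$$P_\pm=\partial_t^2-\Delta\pm b\,\partial_t-G,\qquad\varepsilon=\sum_\alpha\|g_\alpha\|_{X^{s-1}} .$$
The coefficients are $O(\varepsilon)$ in $C^1(\overline Q)$. *All statements about $P_\pm$ are for sufficiently small $\varepsilon$, with constants independent of $G$.*

The next lemma is ordinary linear well-posedness. It involves no control theory, and the appendix includes a proof.

**Lemma 2.** *Let $P$ be $P_+$ or $P_-$.*

*(i) For $W(0)\in E$ and $F\in L^2(Q)$, the equation $Pw=F$ has a unique solution with $W\in C([0,T];E)$. It satisfies $|W(t)|\le C|W(0)|+C\int_0^t\|F\|_{L^2}$.*

*(ii) Let $1\le k\le s$, $F\in X^{k-1}$ and $W(0)\in H^k\times H^{k-1}$. Suppose the values $\partial_t^jw(0)$, $j<k$, computed from the equation lie in $H^1_0$. Then $w\in X_c^k$ and*
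$$\|w\|_{X^k}\le C\big(\|W(0)\|_{H^k\times H^{k-1}}+\|F\|_{X^{k-1}}\big).$$

*The same holds backward from $t=T$.*

By density, it suffices to perform the integrations by parts below for solutions in $X_c^2$.

Write the second-order part of $G$ as $g^{ij}\partial_i\partial_j$, summed over $0\le i,j\le n$, where $\partial_0=\partial_t$ and $g^{ij}=g^{ji}$. With subscripts denoting derivatives,
$$g^{ij}(w_{ij}v_k+v_{ij}w_k)=g^{ij}\big[\partial_i(w_jv_k+v_jw_k)-\partial_k(w_iv_j)\big].\tag{9}$$
The space-time integral of (9) against a fixed smooth function is therefore $O(\varepsilon\|w\|_{X^1}\|v\|_{X^1})$ plus a term on $\partial\Omega$. That term vanishes when $k=0$, because $w_t=v_t=0$ on $\partial\Omega$.

### 3.2. Observability

**Lemma 3.** *There is $C_0$ such that every finite-energy solution of $P_-v=F$ satisfies*
$$\|v\|_{X^1}^2\le C_0\Big(\int_I\!\int_\Omega\zeta v_t^2+\|F\|_Q^2\Big).$$

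*Proof.* By linearity and Lemma 2(i), we may take $F=0$. Put $M=\|v\|_{X^1}$ and $\ell=\sup_t\|v(t)\|_{L^2}$. Let $r$ denote any quantity bounded in absolute value by $C(\varepsilon M^2+\ell M)$.

The function $\phi=e^{-bt/2}v$ solves $\phi_{tt}-\Delta\phi=\tilde G\phi+\frac{b^2}4\phi$. Here $\tilde G$ has the same second-order part as $G$, and its coefficients are $O(\varepsilon)$ in $C^1$. Let $e(t)=\frac12\int_\Omega(\phi_t^2+|\nabla\phi|^2)$. Multiplying by $\phi_t$ and using (9) gives $e(t)=e(t_0)+r$ on $[0,T]$. In particular, $M^2\le Ce(t_0)+r$.

Set
$$h=(1-\psi)(x-x_0),\qquad K=\max_{\overline\Omega}\|\nabla h-\mathrm{Id}\|,\qquad\beta=\tfrac12\operatorname{div}h-\tfrac12+K\zeta .$$
Then $|h|\le R$ in $\Omega$, $h\cdot\nu\le0$ on $\partial\Omega$, and $\nabla h=\mathrm{Id}$ wherever $\zeta\ne1$. Multiply the equation by $h\cdot\nabla\phi+\beta\phi$ and integrate over $I\times\Omega$, using (9) for $\tilde G$. With $\nu_0=0$, the result is
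$$\begin{aligned}
&\int_I\!\int_\Omega\Big[(\tfrac12-K\zeta)(\phi_t^2-|\nabla\phi|^2)+(\nabla h)\nabla\phi\cdot\nabla\phi\Big]\\
&\qquad=-\Big[\int_\Omega\phi_t\,h\cdot\nabla\phi\Big]_{t_0}^{t_1}+\frac12\int_I\!\int_{\partial\Omega}(1+g^{ij}\nu_i\nu_j)(h\cdot\nu)|\partial_\nu\phi|^2+r .
\end{aligned}$$
The integrand on the left is at least $\frac12(\phi_t^2+|\nabla\phi|^2)-K\zeta\phi_t^2$. The integral over $\partial\Omega$ is nonpositive, and $|\int_\Omega\phi_t\,h\cdot\nabla\phi|\le Re(t)$. Hence
$$(t_1-t_0-2R)\,e(t_0)\le K\int_I\!\int_\Omega\zeta\phi_t^2+r .$$
Since $\phi_t^2\le C(v_t^2+v^2)$, absorbing $r$ gives
$$M^2\le C\int_I\!\int_\Omega\zeta v_t^2+C\ell^2.\tag{10}$$

It remains to remove $\ell$. If the lemma were false, there would be operators $G_k$ with $\varepsilon_k\to0$, and solutions $v_k$ with $\|v_k\|_{X^1}=1$ and $\int_I\int_\Omega\zeta(\partial_tv_k)^2\to0$. By the theorems of Rellich and Arzelà–Ascoli, a subsequence converges in $C([0,T];L^2)$ to some $v\in L^\infty(0,T;H_0^1)$. By (10), $v\ne0$. Moreover, $v_{tt}-\Delta v-bv_t=0$, and $v_t=0$ on $I\times U$, where $U=\Omega\cap\{\zeta>0\}$.

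Holmgren's theorem (see [8, Chapter I]) says the following for this constant-coefficient equation. If a solution vanishes on $I\times U$, and $x$ is joined to $U$ by a segment in $\Omega$ of length at most $R$, then the solution vanishes near $(t,x)$ for $t_0+R<t<t_1-R$.

Every $x\in\Omega$ has such a segment. Indeed, the ray from $x$ pointing away from $x_0$ (any ray if $x=x_0$) first meets $\partial\Omega$ at a point of $\Gamma_+$, within distance $R$. So $v_t=0$ on $(t_0+R,t_1-R)\times\Omega$. There $\Delta v=0$, and hence $v=0$. Uniqueness for the constant-coefficient equation gives $v\equiv0$, a contradiction. $\square$

### 3.3. The control operator

Multiplication by $\zeta$ need not preserve $\mathcal H^k$, so we perturb it slightly.

**Lemma 4.** *There is a linear operator $B$, bounded from $H^k$ to $H_0^k$ for $0\le k\le s-1$, such that $Bp$ vanishes outside $\omega$ and $\|B-\zeta\|_{L^2\to L^2}\le1/(2TC_0)$.*

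*Proof.* Use normal coordinates $(x',d)\in\partial\Omega\times[0,d_0)$ near the boundary. Take $\vartheta\in C_c^\infty([0,d_0))$ equal to $1$ near $0$. For $\lambda\ge1$, let $Sp(x',d)=\vartheta(\lambda d)\,p(x',\lambda d)$, extended by zero.

The operator $S$ is bounded on each $H^k$, and its norm on $L^2$ is $O(\lambda^{-1/2})$. On $\partial\Omega$ we have $\partial_d^j(Sp)=\lambda^j\partial_d^jp$. Put
$$B=\zeta\prod_{i=0}^{s-2}(\mathrm{Id}-\lambda^{-i}S).$$
The product multiplies the $j$-th normal trace by $\prod_i(1-\lambda^{j-i})$, which is zero for $j\le s-2$. As $\lambda\to\infty$, the product tends to the identity in operator norm on $L^2$. Fix $\lambda$ large. $\square$

### 3.4. The inequality

**Lemma 5.** *If $w,v$ are finite-energy solutions of $P_+w=\eta Bv_t+F_1$ and $P_-v=F_2$, with $W(0)=0$, then*
$$\langle W(T),V(T)\rangle\ge c\|v\|_{X^1}^2-C\big(\|F_1\|_Q^2+\|F_2\|_Q^2\big).\tag{11}$$

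*Proof.* Multiply the equations by $v_t$ and $w_t$ respectively, and add. The terms containing $b$ cancel, and (9) gives
$$\langle W(T),V(T)\rangle=\int_Q\eta(Bv_t)v_t+\int_Q(F_1v_t+F_2w_t)+O\big(\varepsilon\|w\|_{X^1}\|v\|_{X^1}\big).$$
By Lemmas 3 and 4, the first integral is at least $\|v\|_{X^1}^2/(2C_0)-\|F_2\|_Q^2$. By Lemma 2(i), $\|w\|_{X^1}\le C(\|v\|_{X^1}+\|F_1\|_Q)$. Young's inequality now gives (11). $\square$

## 4. Proof of Theorem B

### 4.1. The linear problem

**Proposition 6.** *Suppose $G=0$ for $t\ge T_1$, and let $Y_0\in H^s\times H^{s-1}$ be compatible for $P_+y=0$. Then there is a unique pair $y,v\in X_c^s$ with*
$$P_+y=\eta Bv_t,\qquad P_-v=0,\qquad Y(0)=Y_0,\qquad Y(T)=0 .$$
*It satisfies $\|y\|_{X^s}+\|v\|_{X^s}\le C\|Y_0\|_{H^s\times H^{s-1}}$, and $y=0$ for $t\ge T_1$.*

*Proof.* Uniqueness follows from (11). For existence, let $m=s-1$. On $[T_1,T]$ the equations read $Y'=A_+Y$ and $V'=A_-V$, where
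$$A_\pm(p,q)=(q,\Delta p\mp bq).$$
Each $A_\pm$ is an isomorphism from $E_{k+1}$ to $E_k$. In particular, data in $E_m$ are compatible at $t=T$. Conversely, a solution $w\in X_c^s$ of either equation has $W(T)\in E_m$, because $\Delta^iw=(\partial_t^2\pm b\partial_t)^iw$ near $t=T$.

Given $\xi\in E_m$, solve $P_-v=0$ with $V(T)=\xi$. Then solve $P_+w=\eta Bv_t$ with $W(0)=0$. Since $\eta$ vanishes near $t=0$, so does $w$, and Lemma 2(ii) gives
$$\|v\|_{X^s}+\|w\|_{X^s}\le C\|\xi\|_{E_m}.$$
Thus $\Lambda\xi=W(T)$ defines a bounded operator on $E_m$. By (11),
$$|\xi|\le C|\Lambda\xi|.\tag{12}$$

Now apply (11) to the pair $(\partial_t^mw,\partial_t^mv)$. Its sources are
$$F_1=[\partial_t^m,G]w+[\partial_t^m,\eta]Bv_t,\qquad F_2=[\partial_t^m,G]v .$$
The commutator $[\partial_t^m,G]w$ is a sum of products of $\partial_t^jg_\alpha\in L^\infty H^{s-1-j}$ and $\partial_t^{m-j}\partial^\alpha w\in L^\infty H^{j-1}$, with $1\le j\le m$. By (7) with $\sigma=s-2$, its $L^2$ norm is at most $C\varepsilon\|\xi\|_{E_m}$. The same bound holds for $F_2$. By interpolation, for any $\delta>0$,
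$$\|[\partial_t^m,\eta]Bv_t\|_Q\le C\|v\|_{H^{s-1}(Q)}\le\delta\|v\|_{H^s(Q)}+C_\delta\|v\|_Q\le C\delta\|\xi\|_{E_m}+C'_\delta|\xi| .$$
Also $\|\partial_t^mv\|_{X^1}\ge c|A_-^m\xi|\ge c\|\xi\|_{E_m}$. For small $\delta$ and $\varepsilon$, (11) therefore gives
$$\langle A_+^m\Lambda\xi,A_-^m\xi\rangle\ge c\|\xi\|_{E_m}^2-C|\xi|^2.\tag{13}$$

The embedding $E_m\subset E$ is compact. So (13) says that $A_+^m\Lambda A_-^{-m}$ is a coercive operator on $E$ plus a compact one. Hence $\Lambda$ is Fredholm of index zero. It is injective by (12), and thus invertible. Together, (12) and (13) give the uniform bound $\|\xi\|_{E_m}\le C\|\Lambda\xi\|_{E_m}$.

Finally, solve $P_+y^\circ=0$ with $Y^\circ(0)=Y_0$, and take $\xi=-\Lambda^{-1}Y^\circ(T)$ and $y=y^\circ+w$. Lemma 2(ii) gives the stated bound. Since $Y'=A_+Y$ on $[T_1,T]$ and $Y(T)=0$, the function $y$ vanishes on that interval. $\square$

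### 4.2. The fixed point: proof of (a)

Differentiating (3) in time, and writing $p_i=\partial_t^iy(t)$, gives
$$p_{j+2}=\Delta p_j-bp_{j+1}+N_j(t;p_0,\dots,p_{j+1})+\partial_t^ju(t),\qquad0\le j\le s-2,\tag{14}$$
where $N_j$ is the expression for $\partial_t^j(G[y]y)$. By the chain rule and (7), $N_j(t;\cdot)$ maps $\prod_iH^{s-i}$ continuously to $H^{s-2-j}$. Because $g_\alpha(t,x,0,0)=0$, it vanishes at $0$ and is $C\rho$-Lipschitz on the ball of radius $\rho\le1$. For the same reasons, the operator $G[z]$ has $\varepsilon\le C\rho$ when $\|z\|_{X^s}\le\rho\le1$.

Let $y_0,\dots,y_s$ be the values obtained from $Y_0=(y_0,y_1)$ by (14) at $t=0$ with $u=0$. Their norms in $H^{s-j}$ are at most $C\|Y_0\|_{H^s\times H^{s-1}}$. Put $\rho=C_1\|Y_0\|_{H^s\times H^{s-1}}$, where $C_1$ is a large fixed constant, and then take $\varepsilon_0$ small. Define
$$\mathcal K=\{z\in X^s:\ \|z\|_{X^s}\le\rho,\quad \partial_t^jz(0)=y_j\ \ (j<s),\quad z=0\text{ for }t\ge T_1\}.$$
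This set is nonempty by (8). It is complete for the $X^1$ distance, by weak-$*$ compactness of balls in $X^s$.

For $z\in\mathcal K$, take $G=G[z]$, which vanishes for $t\ge T_1$. Since $\partial_t^jz(0)=y_j$ for $j<s$, the time derivatives at $t=0$ computed from $P_+y=0$ are again the $y_j$. So $Y_0$ is compatible for this linear equation, and Proposition 6 provides a pair $(y,v)$ with $\|y\|_{X^s}+\|v\|_{X^s}\le\rho$. As $\eta=0$ near $t=0$, we have $y\in\mathcal K$.

The map $z\mapsto y$ is a contraction. Let $(\tilde y,\tilde v)$ correspond to $\tilde z$. Then $(y-\tilde y,v-\tilde v)$ solves the system of Lemma 5 with $G=G[z]$ and
$$F_1=(G[z]-G[\tilde z])\tilde y,\qquad F_2=(G[z]-G[\tilde z])\tilde v .$$
The derivatives of $\tilde y$ and $\tilde v$ of order at most two are bounded pointwise by $C\rho$. Hence $\|F_1\|_Q+\|F_2\|_Q\le C\rho\|z-\tilde z\|_{X^1}$. The left side of (11) is zero, since both final states vanish. Thus (11), followed by Lemma 2(i), gives
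$$\|v-\tilde v\|_{X^1}+\|y-\tilde y\|_{X^1}\le C\rho\|z-\tilde z\|_{X^1}.$$

For small $\rho$ there is therefore a fixed point $y$, and it lies in $X_c^s$. It solves (3) with $u=\eta Bv_t$, and $Y(T)=0$. Lemma 4 gives the stated properties of $u$.

For uniqueness, let $\tilde y$ be another solution in the stated class with the same data and control. Then $w=y-\tilde y$ solves $P_+w=(G[y]-G[\tilde y])\tilde y$, where $G=G[y]$. At time $t$ the right side has $L^2$ norm at most $C_{\tilde y}|W(t)|$. Lemma 2(i) and Gronwall's inequality give $w=0$.

### 4.3. Boundary conditions: proof of (b)

We first show that (4) implies
$$p_i\in\mathcal H^{s-i}\ \text{ for all }i\quad\Longrightarrow\quad N_j(t;p_0,\dots,p_{j+1})\in\mathcal H^{s-2-j}.\tag{15}$$
If all $p_i\in\mathcal H^s$, apply (4) to the polynomial $\tau\mapsto\sum_ip_i(\tau-t)^i/i!$ and differentiate $j$ times at $\tau=t$. The general case follows from the continuity of $N_j$ and the density of $\mathcal H^s$ in $\mathcal H^{s-i}$.

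If $Y_0\in\mathcal H^s\times\mathcal H^{s-1}$, then (14) and (15) give $y_j\in\mathcal H^{s-j}$ by induction. So $Y_0$ is compatible.

Now take the solution from (a), fix $t$, and put $p_j=\partial_t^jy(t)$. Let $\bar p_j$ be the orthogonal projection of $p_j$ onto the closed subspace $\mathcal H^{s-j}$ of $H^{s-j}$, and let $d_j=\|p_j-\bar p_j\|_{H^{s-j}}$. We have $d_s=0$, and the Dirichlet condition gives $d_{s-1}=0$. For $j\le s-2$, (14) gives
$$p_j=\Delta^{-1}\big(p_{j+2}+bp_{j+1}-N_j(t;p)-\partial_t^ju(t)\big),$$
where $\Delta^{-1}$ is the Dirichlet inverse. The same expression with $\bar p$ in place of $p$ belongs to $\mathcal H^{s-j}$, by (15) and Lemma 4. Therefore
$$d_j\le C(d_{j+1}+d_{j+2})+C\rho\sum_id_i .$$
Downward induction gives $\sum d_j\le C\rho\sum d_j$. For small $\rho$ all the $d_j$ vanish, so $Y(t)\in\mathcal H^s\times\mathcal H^{s-1}$. $\blacksquare$

## Appendix. Proof of Lemma 2

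The argument is classical; compare [3, 7]. Write $P=\partial_t^2-\mathcal L(t)-\mathcal D(t)\partial_t$, where $\mathcal L$ and $\mathcal D$ are spatial operators of orders two and one. They are $O(\varepsilon)$ perturbations of $\Delta$ and $\mp b$.

**(i)** Let $A(t)(p,q)=(q,\mathcal Lp+\mathcal Dq)$, with domain $E_1$. Equip $E$ with the norms
$$|(p,q)|_t^2=|(p,q)|^2+\sum_{i,j\ge1}\int_\Omega g^{ij}(t)\,\partial_ip\,\partial_jp ,$$
which are Lipschitz in $t$. Integration by parts gives $|\langle A(t)W,W\rangle_t|\le C|W|_t^2$. For a fixed large $\mu$, the operator $\mu-A(t):E_1\to E$ is bijective, by perturbation from $G=0$. By the Lumer–Phillips theorem and the Lipschitz dependence of the norms, the $A(t)$ form a stable family of generators.

Kato's theorem [11, Chapter 5, Theorems 4.8 and 5.3] applies to a stable family that has constant domain and is strongly $C^1$ on that domain. It gives a classical solution for data in the domain and a source that is $C^1$ in time. The energy estimate follows by differentiating $|W|_t^2$, and existence in general follows by density.

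For uniqueness, note that $A(t)$ is an isomorphism both from $E_1$ to $E$ and from $E$ to $L^2\times H^{-1}$, again by perturbation. Suppose $W\in C([0,T];E)$ solves $W'=AW$ with $W(0)=0$. Then $Z=A^{-1}W$ is a classical solution of $Z'=AZ-A^{-1}A'Z$. Since $A^{-1}A'$ is bounded on $E$ by (7) and duality, Gronwall's inequality gives $Z=0$.

**(ii)** The case $k=1$ is (i). Assume the result for some $k<s$. Take data and a source $F\in X^k$ satisfying the hypotheses for $k+1$, and let $w_0,\dots,w_{k+1}$ be the computed time derivatives at $0$. We look for $z=w_t$ in the affine space
$$\mathcal Z=\{z\in X_c^k:\ \partial_t^jz(0)=w_{j+1}\ \text{ for }j\le k\},$$
which is nonempty by (8). For $z\in\mathcal Z$, solve the Dirichlet problem
$$\mathcal L\,w[z]=z_t-\mathcal Dz-F.\tag{16}$$
Elliptic regularity for $\Delta$, a Neumann series and (7) show that $w[z]$ and its spatial derivatives of order at most two lie in $X_c^{k-1}$. Their norms are at most $C(\|z\|_{X^k}+\|F\|_{X^k})$. Differentiating (16) at $t=0$ gives $\partial_t^jw[z](0)=w_j$ for $j<k$.

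Next solve the differentiated equation
$$P\hat z=F_t+\mathcal L'w[z]+\mathcal D'z,\qquad(\hat z,\hat z_t)(0)=(w_1,w_2).$$
Its source lies in $X^{k-1}$, and its computed time derivatives at $0$ are the $w_{j+1}$. The induction hypothesis therefore gives $\hat z\in\mathcal Z$. The coefficients of $\mathcal L'$ and $\mathcal D'$ are $O(\varepsilon)$ in $X^{s-2}$, so $z\mapsto\hat z$ is a contraction in $X^k$. Its fixed point satisfies
$$\|z\|_{X^k}\le C\big(\|W(0)\|_{H^{k+1}\times H^k}+\|F\|_{X^k}\big).$$

Put $w=w[z]$. Differentiating (16) in $H^{-1}$ and using the equation for $z$ gives $\mathcal L(w_t-z)=0$. So $w_t=z$, and (16) becomes $Pw=F$. Finally, $w_t\in X_c^k$ and $w\in C([0,T];H^{k+1})$, so $w\in X_c^{k+1}$ with the required bound.

Reversing time gives the statements from $t=T$. $\square$
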